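\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{remark}[Thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\co}{\mathbb{C}}
\newcommand{\cs}{\mathbb{C}_\infty}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\Dh}{\widehat{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}

\title[Hypercyclic Toeplitz operators: a short proof]
{A short proof of the Baranov--Lishanskii theorem on hypercyclic Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the necessary and the sufficient conditions, due to
Baranov and Lishanskii, for hypercyclicity of a Toeplitz operator with symbol
$p(\overline z)+\phi(z)$, where $p$ is a polynomial and $\phi\in H^\infty$.
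The spectral part reduces to one factorization of the symbol. The sufficient
condition turns out to force the symbol to be a univalent function of $z^N$,
$N=\deg p$, and then the Schwarz lemma gives completeness of the eigenvectors.
\end{abstract}

\maketitle
\sloppy

\section{Introduction and Main Results}

The first hypercyclic operators on a Banach space, found by S.~Rolewicz
\cite{rol}, were the Toeplitz operators $T_{\alpha\overline z}$, $|\alpha|>1$.
All antianalytic symbols were later treated by G.~Godefroy and J.~Shapiro
\cite{gosh}, and the symbols $a\overline z+b+cz$ by S.~Shkarin \cite{sh}.
A.~Baranov and A.~Lishanskii \cite{bl} considered the class
\begin{equation}
\label{sym}
\Phi(z)=p\bigg(\frac1z\bigg)+\phi(z), \qquad \phi\in H^\infty,
\end{equation}
where $p$ is a polynomial of degree $N\ge1$, and discovered that hypercyclicity
is governed by the valence of $\Phi$.

Their approach was carried over to rational antianalytic parts in \cite{abcl},
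where it is combined with B.~Solomyak's theorems on cyclic families.
E.~Fricain, S.~Grivaux and M.~Ostermann \cite{fgo} obtained much finer results
from D.~Yakubovich's model theory. These require a $C^{1+\varepsilon}$ symbol,
and so do not contain the theorem of \cite{bl}. The purpose of this note is to
prove that theorem in a simpler way.
\medskip

We write $\D$ for the unit disc, $\T$ for its boundary, $\Dh$ for
$\co\setminus\Dc$, and $A(\D)$ for the disc algebra. The function $\Phi$ is viewed
as a map into the Riemann sphere $\cs$, with $\Phi(0)=\infty$. Solutions of
$\Phi(z)=w$ are counted with multiplicities in $\D$, and once on $\T$.
We call $\Phi$ {\it $N$-valent} if there are never more than $N$ solutions in $\D$,
and we let $\Phi(\D,N)$ be the set of $w\in\co$ for which there are exactly $N$.

\begin{theorem}[Baranov--Lishanskii]
\label{main}
Let $\Phi$ be of the form \eqref{sym}.
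\medskip
\\
1. Hypercyclicity of $T_\Phi$ on $H^2$ implies that

$(a)$ $\Phi$ is $N$-valent;

$(b)$ the set $\co\setminus\Phi(\D,N)$ meets both $\Dc$ and $\Dh$.
\medskip
\\
2. The operator $T_\Phi$ is hypercyclic provided that $\phi\in A(\D)$ and

$(a')$ each value of $\Phi$ on $\Dc\setminus\{0\}$ is taken there exactly $N$ times;

$(b')$ the set $\co\setminus\Phi(\D)$ meets both $\D$ and $\Dh$.
\end{theorem}

This is \cite[Theorem 1.2]{bl}. The case $N=1$ is \cite[Theorem 1.1]{bl}, where the
coefficient of $1/z$ should be understood to be nonzero.

As in \cite{bl}, we apply the Godefroy--Shapiro criterion to explicit eigenvectors.
The rest of the argument differs in three places.
\begin{itemize}
\item One Wiener--Hopf factorization replaces the computation with Cauchy
kernels, the solution of the resolvent equation and the use of inner--outer
factorization.
\item Condition $(a')$ forces $\Phi(z)=\Psi(z^N)$ with $\Psi$ univalent. So there is
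no need to decompose functions as $\sum_j z^jf_j(h(z))$ with $h$ multivalent.
\item Completeness of the eigenvectors follows from Cauchy's formula, Montel's
theorem and the Schwarz lemma. Neither Mergelyan's theorem nor any other
approximation theorem is used.
\end{itemize}
We also prove that $(a')$ implies $\Phi(\D)\cap\Phi(\T)=\emptyset$. This is trivial
for $N=1$; for $N>1$ it is stated in \cite{bl}, in an equivalent form, without proof.
The last section, which is not needed for Theorem \ref{main}, answers
Question 1 of \cite{bl}.
\bigskip

\section{Preliminaries}

An operator $T$ on $H^2$ is {\it hypercyclic} if some orbit $\{T^nf\}_{n\ge0}$ is
dense. In this case every $T-\lambda$ has dense range: if $g\ne0$ were orthogonal to
the range, the numbers $(T^nf,g)=\lambda^n(f,g)$ would be dense in $\co$, which is
impossible. The Godefroy--Shapiro criterion \cite{gosh} says that $T$ is hypercyclic
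if the eigenvectors with eigenvalues in $\D$ are complete, and so are those with
eigenvalues in $\Dh$.

For $\psi\in L^\infty(\T)$ we have $T_\psi f=P_+(\psi f)$, where $P_+$ is the Riesz
projection. It is immediate that $\|T_\psi\|\le\|\psi\|_\infty$ and that
$T_{\overline a\psi b}=T_{\overline a}T_\psi T_b$ for $a,b\in H^\infty$. All the
spectral information we need comes from the classical Wiener--Hopf method
(see, e.g., \cite{bs}).

\begin{proposition}
\label{wh}
Let $\Phi$ be of the form \eqref{sym} and let $\lambda\in\co$.

1. If $\Phi-\lambda$ has more than $N$ zeros in $\D$, then the range of
$T_\Phi-\lambda$ is not dense.

2. If $\Phi$ is $N$-valent and $\lambda\in\Phi(\D,N)$, then $|\Phi-\lambda|$ is bounded
away from zero near $\T$, and $T_\Phi-\lambda$ is invertible.

3. If $\lambda\notin\overline{\Phi(\D)}$, then $\ker(T_\Phi-\lambda)$ contains the
functions
$$
f_{\lambda,j}(z)=\frac{z^{j-N}}{\Phi(z)-\lambda},\qquad 0\le j<N.
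$$
\end{proposition}

\begin{proof}
Choose $m\ge0$ of the zeros of $\Phi-\lambda$ in $\D$, say $z_1,\dots,z_m$, and put
$$
a(z)=\prod_{l=1}^m(1-\overline{z_l}z),\qquad
b(z)=\frac{z^N(\Phi(z)-\lambda)}{\prod_{l=1}^m(z-z_l)}.
$$
Then $a,\,1/a,\,b\in H^\infty$, $b(0)\neq0$, and $\Phi-\lambda=\overline a\,z^{m-N}b$
on $\T$. Therefore
$$
T_\Phi-\lambda=T_{\overline a}\,T_{z^{m-N}}\,T_b,
$$
and the first factor is invertible.

1. Take $m=N+1$. The range lies in the proper closed subspace $T_{\overline a}(zH^2)$.

2. Take $m=N$ and $r<1$ with all $|z_l|<r$. By Rouch\'e's theorem, each $w$ with
$|w-\lambda|<\delta:=\min_{|z|=r}|\Phi-\lambda|$ is taken $N$ times in $|z|<r$, and
hence nowhere else in $\D$. So $|\Phi-\lambda|\ge\delta$ for $r\le|z|<1$. Since $b$ has
no zeros, $1/b\in H^\infty$, and all three factors are invertible.

3. Take $m=0$. Then $1/b\in H^\infty$, $f_{\lambda,j}=z^j/b$, and
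$T_{\overline z^N}z^j=0$.
\end{proof}

\section{Proofs of main results}

\noindent
{\it Proof of Statement 1 of Theorem \ref{main}.}
Part 1 of Proposition \ref{wh} gives $(a)$. By part 2, the set
$K=\co\setminus\Phi(\D,N)$ contains the spectrum of $T_\Phi$ and all boundary values
of $\Phi$. If $K$ misses $\Dh$, then $\|T_\Phi\|\le1$ and all orbits are bounded. If
$K$ misses $\Dc$, then $T_\Phi^{-1}$ has spectral radius less than $1$, and all
nonzero orbits tend to infinity. This proves $(b)$.
\qed
\bigskip

In the rest of this section $\phi\in A(\D)$ and $(a')$ holds. We put
$\Omega=\Phi(\D)$ and $\Gamma=\Phi(\T)$. By $(a')$, the continuum $\Gamma$ is not a
single point.

\begin{proposition}
\label{rig}
We have $\Phi(z)=\Psi(z^N)$, where $\Psi:\Dc\to\cs$ is continuous, injective and
meromorphic in $\D$. In particular, $\Gamma$ is a Jordan curve and $\Omega$ is its
exterior.
\end{proposition}

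\begin{proof}
We use the following fact, whose proof is given at the end of the section.
\medskip
\\
{\bf Claim.} $\Omega\cap\Gamma=\emptyset$.
\medskip
\\
By the Claim, the domain $\Omega=\Phi(\Dc)\setminus\Gamma$ is relatively closed in
$\cs\setminus\Gamma$. Thus it is a component of the complement of a continuum, and
there is a conformal map $\Psi$ of $\D$ onto $\Omega$ with $\Psi(0)=\infty$. The
function $B=\Psi^{-1}\circ\Phi$ vanishes only at the origin, to order $N$, and
$|B(z)|\to1$ as $|z|\to1$, again by the Claim. The maximum principle, applied to
$B/z^N$ and $z^N/B$, shows that $B/z^N$ is a unimodular constant. After a rotation of
the argument of $\Psi$, we get $\Phi(z)=\Psi(z^N)$.

So $\Phi$ is invariant under rotation by $2\pi/N$, and the same formula extends $\Psi$
continuously to $\Dc$. The extension is injective, since otherwise $\Phi$ would take
some value at $2N$ points.
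\end{proof}

Let $U$ be the interior of $\Gamma$. By the Jordan curve theorem, $U$ is a simply
connected domain and $\overline U=\co\setminus\Omega$. In the next proof we
approximate the Riemann map of $\Omega$ by those of larger domains. This idea goes
back to Carath\'eodory, Walsh \cite{wal} and Farrell \cite{far}; see also \cite{sar}.

\begin{proposition}
\label{com}
For every nonempty open set $W\subset U$, the functions $f_{\lambda,j}$,
$\lambda\in W$, $0\le j<N$, are complete in $H^2$.
\end{proposition}

\begin{proof}
Let $g\in H^2$ be orthogonal to these functions. As $(f_{\lambda,j},g)$ is analytic
in $\lambda\in U$, it vanishes on all of $U$.

Let $K_n$, $n\ge1$, be the image of the disc $|z|\le n/(n+1)$ under a fixed conformal
map of $\D$ onto $U$. Let $F_n$ map $\cs\setminus K_n$ conformally onto $\D$, with
$F_n(\infty)=0$, and put $\omega_n=F_n\circ\Psi$. For $k\ge1$ and $z\in\T$, Cauchy's
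formula for the exterior of $K_{n+1}$, applied at the point $\Phi(z)$, gives
$$
z^{j-N}\omega_n(z^N)^k=\frac1{2\pi i}\int_{\partial K_{n+1}}
F_n(\lambda)^k f_{\lambda,j}(z)\,d\lambda .
$$
Hence
\begin{equation}
\label{ort}
g\perp z^{j-N}\omega_n(z^N)^k,\qquad 0\le j<N,\quad k,n\ge1.
\end{equation}

By the Schwarz lemma $|\omega_n(z)|\le|z|$, and all the maps $F_n^{-1}$ omit $K_1$.
By Montel's theorem we may pass to a subsequence along which $\omega_n\to\omega$ and
$F_n^{-1}\to\chi$ locally uniformly in $\D$ (the latter in the spherical metric).
Then $\chi\circ\omega=\Psi$, so $\chi$ is nonconstant and therefore open. It omits the
interior of each $K_n$, hence $U$, and hence $\overline U$. Thus
$\Psi^{-1}\circ\chi$ maps $\D$ into itself and fixes $0$, and the Schwarz lemma yields
$$
|z|=|(\Psi^{-1}\circ\chi)(\omega(z))|\le|\omega(z)|\le|z|.
$$
So $\omega(z)=cz$ with $|c|=1$.

The functions in \eqref{ort} are bounded by $1$ and converge pointwise in $\D$, hence
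weakly in $H^2$, to $c^kz^{j+(k-1)N}$. Every monomial arises in this way, and so $g=0$.
\end{proof}

\noindent
{\it Proof of Statement 2 of Theorem \ref{main}.}
By $(b')$, the open sets $\D$ and $\Dh$ meet $\overline U$, and so they meet $U$.
For $\lambda\in U$ the functions $f_{\lambda,j}$ are eigenvectors, by Proposition
\ref{wh}. Proposition \ref{com} with $W=U\cap\D$ and with $W=U\cap\Dh$ shows that the
Godefroy--Shapiro criterion applies.
\qed
\bigskip

It remains to verify the Claim. For $N=1$ it is just the injectivity of $\Phi$. For
$N>1$ we use Rad\'o's theorem \cite[Theorem 12.14]{rud}: a continuous function in a
disc which is analytic outside its zero set is analytic in the whole disc.
\medskip
\\
{\it Proof of the Claim.}
For finite $w\in\Omega$, let $z_1,\dots,z_N\in\Dc$ be the solutions of $\Phi(z)=w$ and
put $d(w)=\prod_{i\ne l}(z_i-z_l)$. This symmetric function of the solutions is
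analytic off $\Gamma$, and it vanishes only at the countably many critical values of
$\Phi$. Moreover, for finite $w_k,w\in\Omega$,
\begin{itemize}
\item[$(*)$] if $w_k\to w$ and $\inf_k|d(w_k)|>0$, then the solutions for $w_k$,
suitably numbered, converge to those for $w$; in particular, $d(w_k)\to d(w)$.
\end{itemize}
Indeed, any limit point of the $N$-tuples of solutions consists of $N$ distinct
solutions of $\Phi(z)=w$, and there are no others.

Suppose that $E=\Omega\cap\Gamma$ is nonempty. Being relatively open in $\Gamma$, it is
locally compact and has no isolated points. The sets $\{w\in E:|d(w)|\ge1/n\}$ are
closed in $E$ by $(*)$, and they cover all but countably many of its points. Baire's
theorem gives $\varepsilon>0$ and a disc $V\subset\Omega$, centered at some $w_0\in E$,
such that $|d|>\varepsilon$ on $V\cap\Gamma$. By $(*)$ we can shrink $V$ so that
$|d|\ne\varepsilon$ everywhere on $V$.

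Then $O=\{w\in V:|d(w)|<\varepsilon\}$ is a union of components of $V\setminus\Gamma$.
Put $u=d$ on $O$ and $u=0$ on $V\setminus O$. This function is analytic off $\Gamma$,
and $(*)$ shows that it tends to $0$ at each point of $V\cap\Gamma$. By Rad\'o's theorem
$u$ is analytic in $V$, and since it vanishes on $V\cap\Gamma$, it is zero.
As $d$ has only countably many zeros, $O$ is empty.

Thus $|d|>\varepsilon$ on $V$, and by $(*)$ the $N$ solutions are distinct and depend
continuously on $w\in V$. One of the solutions for $w_0$ lies on $\T$. Following it, we
obtain a continuous injection of a neighborhood of $w_0$ into $\Dc$ which sends $w_0$ to
a point of $\T$. This contradicts the invariance of domain.
\qed

\begin{remark}
\label{sum}
{\rm Symbols that are univalent functions of $z^N$, or of a finite Blaschke product,
appear as examples in \cite[Section 2]{abcl}. Proposition \ref{rig} shows that under
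$(a')$ there are no other symbols of the form \eqref{sym}; in particular,
$p(z)=p(0)+\gamma z^N$. Sorting the monomials by their exponents modulo $N$, we see that
$T_\Phi$ is then unitarily equivalent to the orthogonal sum of $N$ copies of $T_\Psi$.}
\end{remark}

\section{On a question of Baranov and Lishanskii}

Question 1 in \cite{bl} asks whether, for $N=1$, the closed disc in $(b)$ may be
replaced by the open one. For smooth symbols a stronger necessary condition is proved
in \cite{fgo}. We know of no earlier answer for general $\phi\in H^\infty$.

\begin{proposition}
\label{que}
Let $\Phi(z)=\gamma/z+\phi(z)$, where $\gamma\ne0$ and $\phi\in H^\infty$. If $T_\Phi$ is
hypercyclic, then $\co\setminus\Phi(\D)$ meets $\D$.
\end{proposition}

\begin{proof}
Suppose that $\D\subset\Phi(\D)$. Since $\Phi$ is univalent by Theorem \ref{main}, its
inverse restricts to a nonconstant analytic map $s:\D\to\D$. The operator
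$Yf=s\cdot(f\circ s)$ is injective, and it is bounded on $H^2$ because every composition
operator is (Littlewood's theorem, see \cite[Chapter 1]{sha}). Substituting $z=s(w)$ in
the identity $z(T_\Phi f)(z)=z\Phi(z)f(z)-\gamma f(0)$, we get
$$
(YT_\Phi f)(w)=w\,(Yf)(w)-\gamma f(0).
$$
The two terms on the right are orthogonal, so $\|YT_\Phi f\|\ge\|Yf\|$. Hence
$\|Y\|\,\|T_\Phi^nf\|\ge\|Yf\|>0$ for all $f\ne0$ and all $n$, and no orbit is dense.
\end{proof}

Hypercyclicity passes to orthogonal summands. So Remark \ref{sum}, Proposition \ref{que}
and Statement 1 of Theorem \ref{main} show that, for every $N$, if $\phi\in A(\D)$ and
$(a')$ holds, then $(b')$ is necessary as well as sufficient. The other two questions
of \cite{bl}, on symbols which fail $(a')$, are not addressed here.

\begin{thebibliography}{99}

\bibitem{abcl} E. Abakumov, A. Baranov, S. Charpentier, A. Lishanskii,
New classes of hypercyclic Toeplitz operators,
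{\it Bull. Sci. Math.} {\bf 168} (2021), 102971; arXiv:2005.09557.

\bibitem{bl} A. Baranov, A. Lishanskii, Hypercyclic Toeplitz operators,
{\it Results Math.} {\bf 70} (2016), 337--347; arXiv:1506.06421.

\bibitem{bs} A. B\"ottcher, B. Silbermann, {\it Analysis of Toeplitz Operators},
Springer, Berlin, 1990.

\bibitem{far} O. J. Farrell, On approximation to an analytic function by polynomials,
{\it Bull. Amer. Math. Soc.} {\bf 40} (1934), 908--914.

\bibitem{fgo} E. Fricain, S. Grivaux, M. Ostermann,
Hypercyclicity of Toeplitz operators with smooth symbols, arXiv:2502.03303.

\bibitem{gosh} G. Godefroy, J. H. Shapiro, Operators with dense, invariant, cyclic vector
manifolds, {\it J. Funct. Anal.} {\bf 98} (1991), 229--269.

\bibitem{rol} S. Rolewicz, On orbits of elements, {\it Studia Math.} {\bf 32} (1969), 17--22.

\bibitem{rud} W. Rudin, {\it Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

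\bibitem{sar} D. Sarason, Weak-star generators of $H^\infty$,
{\it Pacific J. Math.} {\bf 17} (1966), 519--528.

\bibitem{sha} J. H. Shapiro, {\it Composition Operators and Classical Function Theory},
Springer, New York, 1993.

\bibitem{sh} S. Shkarin, Orbits of coanalytic Toeplitz operators and weak hypercyclicity,
arXiv:1210.3191.

\bibitem{wal} J. L. Walsh, \"Uber die Entwicklung einer analytischen Funktion nach
Polynomen, {\it Math. Ann.} {\bf 96} (1927), 430--436.

\end{thebibliography}

\end{document}
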